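# The sharp bound for Δ-edge-colorable subgraphs of graphs of maximum degree Δ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected simple graph of maximum degree $\Delta\ge4$ that is not a complete graph of odd order. We show that $\Delta$ colors suffice to properly color a fraction $\frac{\Delta+2}{\Delta+3}$ of the edges of $G$ when $\Delta$ is even, and a fraction $\frac{\Delta^2+\Delta}{\Delta^2+2\Delta-1}$ when $\Delta$ is odd. The bound is best possible for every $\Delta$, and the coloring can be found in polynomial time.

## 1. Introduction

All graphs are finite and simple. By Vizing's theorem [10], a graph of maximum degree $\Delta$ has a $\Delta$-edge-colorable subgraph containing a fraction $\frac{\Delta}{\Delta+1}$ of its edges. This is tight for $K_{\Delta+1}$ when $\Delta$ is even.

Kamiński and Kowalik [6, Questions 1 and 2] asked whether the fraction can be improved for all other connected graphs. For $\Delta=3$, Albertson and Haas [3] obtained $26/31$, and Rizzi [8] obtained the sharp value $6/7$. The main theorem of [6] gives improvements for $\Delta=4,5,6,7$, and its authors name the case $\Delta\ge8$ as their most important open problem. I know of no later improvement of these bounds.

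We determine the best fraction for every $\Delta\geq 4$.

**Theorem 1.** *Let $\Delta\ge4$ and $m=\lfloor\Delta/2\rfloor$. Let $G$ have maximum degree at most $\Delta$. If $\Delta$ is even, assume that no component of $G$ is $K_{\Delta+1}$. Then $G$ has a $\Delta$-edge-colorable subgraph with at least*
$$\frac{(m+1)\Delta}{(m+1)\Delta+m}\,|E(G)|$$
*edges. The subgraph and its coloring can be found in polynomial time.*

| $\Delta$ | 4 | 5 | 6 | 7 | even, $\ge8$ | odd, $\ge9$ |
|---|---|---|---|---|---|---|
| Previous [6, 10] | $5/6$ | $23/27$ | $19/22$ | $22/25$ | $\frac{\Delta}{\Delta+1}$ | $\frac{\Delta}{\Delta+1}$ |
| Theorem 1 | $6/7$ | $15/17$ | $8/9$ | $28/31$ | $\frac{\Delta+2}{\Delta+3}$ | $\frac{\Delta^2+\Delta}{\Delta^2+2\Delta-1}$ |

**Sharpness.** For even $\Delta$, take the complement of the cycle $C_{\Delta+3}$. For odd $\Delta$, take the complement of the disjoint union of a three-vertex path and $m$ edges; this is the graph $B_\Delta$ of [6]. Each graph has maximum degree $\Delta$, order $2m+3$, and $(m+1)\Delta+m$ edges. Each color class has at most $m+1$ edges.

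**Corollary 2.** *Maximum $k$-Edge-Colorable Subgraph on simple graphs has a polynomial-time approximation algorithm with ratio $\frac{k^2+k}{k^2+2k-1}$ for odd $k\ge5$, and with ratio $\frac{k^2+2}{k^2+k+2}$ for even $k\ge8$.*

The previous ratios were $23/27$ for $k=5$ and $22/25$ for $k=7$ [6], and $k/(k+1)$ for $k\ge8$ [5].

**Method and credit.** The main new tool is an extension of Vizing's adjacency lemma (Lemma 4 and Corollary 5). We use it to bound the number of uncolored edges in terms of the number of vertices of degree $\Delta$, provided certain small dense sets are absent (Theorem 8). These sets are then handled by a weighted induction.

Lemma 3 is a version of Vizing's fan argument (see [9]). Our linked classes generalize the free components of [6]. Related recolorings of subdivided stars were studied by Cranston and Rabern [4]. Restoring a vertex while omitting at most $\lfloor\Delta/2\rfloor$ edges appears in Mkrtchyan and Steffen [7]. Other bounds in terms of the vertices of degree $\Delta$ appear in [1, 2].

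## 2. An adjacency lemma

Fix $\Delta\ge4$ and $m=\lfloor\Delta/2\rfloor$. From now on all graphs have maximum degree at most $\Delta$, and a *coloring* is a proper edge-coloring with colors $1,\dots,\Delta$. The *deficiency* of a vertex is $\operatorname{def}_G(v)=\Delta-d_G(v)$. A vertex of deficiency zero is *full*. A vertex *misses* the colors that do not appear on its edges.

For any vertex set $S$ and color $\alpha$,
$$\#\{v\in S: v\text{ misses }\alpha\}+\#\{\text{edges of color }\alpha\text{ leaving }S\}\equiv|S|\pmod 2.\tag{1}$$

An *$(\alpha,\beta)$-chain* is a component of the spanning subgraph formed by the edges colored $\alpha$ or $\beta$. *Swapping* it interchanges its two colors. If $v$ misses $\alpha$, the chain at $v$ is a path with end $v$, and swapping it changes missing colors only at its ends.

Let $H$ be colorable. Two non-full vertices are *linked* if they are equal, or if no coloring of $H$ has a color missing at both. In particular, nonadjacent non-full vertices $u,v$ are linked if $H+uv$ is not colorable. We have:

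> **(L)** If $u\ne v$ are linked, $u$ misses $\alpha$ and $v$ misses $\beta$, then an $(\alpha,\beta)$-chain joins $u$ and $v$.

Otherwise swapping the chain at $u$ would give a common missing color. Being linked is an equivalence relation: if two vertices linked to a third vertex $v$ missed the same color, a chain starting at $v$ would end at both.

For the rest of this section, fix a non-full vertex $x$ of $H$ and let $\Lambda$ be its class. For $w\in\Lambda-x$, put $\ell(w)=\operatorname{def}_H(w)-1$ if $xw\in E(H)$, and $\ell(w)=\operatorname{def}_H(w)$ otherwise. Define the *slack*
$$s=\#\{\text{full neighbors of }x\}-\sum_{w\in\Lambda-x}\ell(w).$$

Given a coloring, let $R$ be the set of colors missing at vertices of $\Lambda-x$. For a color $\alpha$ present at $x$, let $xz_\alpha$ be the edge of that color. Call $\alpha$ *terminal* if $z_\alpha$ is full or belongs to $\Lambda$. There are exactly $|R|+s$ terminal colors.

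Define a digraph on the colors by putting $\alpha\to\beta$ when $z_\alpha\notin\Lambda$ and $z_\alpha$ misses $\beta$. Let $F(\alpha)$ be the set of colors reachable from $\alpha$, including $\alpha$ itself, and let $F=\bigcup_{\rho\in R}F(\rho)$.

**Lemma 3.** *In every coloring of $H$:*

1. *No color of $F$ is missing at $x$.*
2. *If $\alpha\in F$, $\alpha\to\beta$, and $x$ misses $\delta$, then the $(\beta,\delta)$-chain at $x$ ends at $z_\alpha$.*
3. *The sets $F(\rho)$, $\rho\in R$, are pairwise disjoint, and each contains a terminal color. In particular, $s\ge0$.*

*Proof.* For part 1, suppose that $\alpha_0\to\dots\to\alpha_k$ is a path from $R$ to a color missing at $x$. Recolor $xz_{\alpha_i}$ with $\alpha_{i+1}$ for all $i<k$. Now $\alpha_0$ is missing both at $x$ and at a vertex of $\Lambda-x$, a contradiction.

For part 2, take a counterexample with $\alpha$ closest to $R$, and a shortest path $\alpha_0\to\dots\to\alpha_k=\alpha$ from $R$. Swap the $(\beta,\delta)$-chain at $z_\alpha$, which avoids $x$. No $\alpha_i$ equals $\delta$. If $\alpha_i=\beta$, then the vertex at which the path uses this missing color is the other end of the chain at $x$, by (L) when $i=0$ and by minimality otherwise. Hence the path survives the swap. It now extends by $\alpha\to\delta$, contradicting part 1.

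By part 2 and (L), no arc from $F$ enters $R$, and no color is entered by two arcs from $F$. So the sets $F(\rho)$ span disjoint rooted trees. A sink of such a tree is present at $x$ by part 1, and hence is terminal. ∎

In a given coloring, call an edge $vu$ *loose* if $v\in\Lambda-x$, $u\notin\Lambda$, and $u$ misses a color that is missing at some vertex of $\Lambda$. If $u$ and $v$ themselves miss a common color, we can *flip* the edge by giving it that color.

**Lemma 4.** *Suppose $\operatorname{def}_H(x)\ge2$. If a loose edge $vu$ has color $\gamma$, then $F(\gamma)$ is disjoint from $F$, contains no color missing at $x$, and contains a terminal color.*

*Proof.* First suppose that $u$ and $v$ both miss a color $\beta$. Let $\varphi$ be the given coloring, and let $\varphi'$ result from flipping $vu$ to $\beta$. Primes refer to $\varphi'$, so $R'=R-\beta+\gamma$.

The two digraphs can differ only in the arcs leaving a color $\mu$ with $z_\mu=u$. For such a color, $\mu\to\beta$ in $\varphi$ and $\mu\to\gamma$ in $\varphi'$. Since no arc from $F$ enters $R$, we have $\mu\notin F$, and likewise $\mu\notin F'$. Thus $F(\rho)=F'(\rho)$ for all $\rho\in R\cup R'$. By Lemma 3 applied to $\varphi'$, it remains only to show that $F(\beta)\cap F(\gamma)=\emptyset$.

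Suppose these sets meet, and let $\delta,\delta'$ be distinct colors missing at $x$. Assume first that $\beta\notin F(\gamma)$ and $\gamma\notin F(\beta)$. A path from $\gamma$ then first enters $F(\beta)$ at a color $\alpha\notin\{\beta,\gamma\}$. This color is entered by an arc from $F(\beta)$ and by a different arc from $F(\gamma)$. By Lemma 3(2), the $(\alpha,\delta)$-chain at $x$ has different ends in $\varphi$ and $\varphi'$. This is impossible, because the flip does not affect that chain.

By the symmetry between $\varphi$ and $\varphi'$, we may therefore assume there is a path $\gamma=\alpha_0\to\dots\to\alpha_k=\beta$. For $i<k$ write $z_i=z_{\alpha_i}$; these vertices lie outside $\Lambda\cup\{u\}$. Starting from $\varphi$, recolor as follows.

1. Swap the $(\beta,\delta)$-chain joining $x$ and $v$. Now $x$ misses $\beta$ and $\delta'$, and $v$ misses $\delta$.
2. Give $xz_i$ the color $\alpha_{i+1}$ for all $i<k$. Now $x$ misses $\gamma$ and $\delta'$, and $z_i$ misses $\alpha_i$.
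3. Swap the $(\gamma,\delta)$-chain at $z_0$, and then the $(\delta,\delta')$-chain at $z_0$. By (L), neither contains $x$ or $v$. Now $z_0$ misses $\delta'$. The edge $vu$ still has color $\gamma$, the vertex $u$ still misses $\beta$, and $z_i$ still misses $\alpha_i$ for $1\le i<k$.
4. Give $xz_0$ the color $\delta'$, and give $xz_i$ the color $\alpha_i$ for $1\le i<k$. Now $x$ misses $\beta$ and $\gamma$.
5. Swap the $(\beta,\delta)$-chain joining $x$ and $v$, and recolor $vu$ with $\beta$.

Both $x$ and $v$ now miss $\gamma$, a contradiction.

For a general loose edge, let $A$ be the set of colors missing in $\Lambda$. By at most two swaps at $u$ using colors of $A$, we make $u$ miss first a color missing at $x$, and then a color missing at $v$. By (L), these chains avoid $x$ and have no end in $\Lambda$.

The case already proved shows that the new color of $vu$ is outside $A$, so it is still $\gamma$. It also shows that, in the new coloring, no arc from $F\cup F(\gamma)$ enters $A$. The swaps preserve the colors of the edges at $x$. At each vertex they preserve both the missing colors outside $A$ and the number of missing colors in $A$. Hence $F$ and $F(\gamma)$ are the same in the old and new colorings. ∎

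**Corollary 5.** *Suppose $\operatorname{def}_H(x)\ge2$.*

- **(a)** *If $s=0$, every non-full vertex with a neighbor in $\Lambda-x$ lies in $\Lambda$.*
- **(b)** *If $s\le1$, every non-full vertex with two neighbors in $\Lambda-x$ lies in $\Lambda$.*
- **(c)** *Let $s\le1$, and let $v_1u_1,v_2u_2$ be disjoint edges of $H-x$ with $v_1,v_2\in\Lambda$. No coloring has distinct colors $\delta_1,\delta_2$ such that $\delta_i$ is missing at both $x$ and $u_i$ for $i=1,2$.*

*Proof.* A counterexample to (a) gives a loose edge in some coloring. Lemmas 3 and 4 then give $|R|+1$ terminal colors.

A counterexample to (b) or (c) gives a coloring with a flippable loose edge $e_1$ and another edge $e_2$ that is loose both before and after the flip. For (b), take the two given edges and make the first flippable as in the preceding proof. For (c), put $e_i=v_iu_i$ and swap a chain joining $x$ and $v_1$ so that $v_1$ misses $\delta_1$.

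Let $\gamma_i$ be the color of $e_i$. By Lemma 4, $F(\gamma_1)$ and $F(\gamma_2)$ are disjoint from $F$. So neither contains a color with an arc into $R$, and neither is changed by the flip. After the flip $\gamma_1$ belongs to $R$, so Lemma 4 gives $F(\gamma_1)\cap F(\gamma_2)=\emptyset$. Hence there are at least $|R|+2$ terminal colors, a contradiction. ∎

## 3. Reductions

Let $r(G)$ be the least number of edges whose deletion makes $G$ colorable. A *reduction* deletes a nonempty set $D$ of edges. It *costs at most $t$* if, to every colorable spanning subgraph $H_0$ of $G-D$, we can add all but at most $t$ edges of $D$ and retain colorability. Recoloring is allowed.

Such a reduction gives $r(G)\le r(G-D)+t$, and cost bounds add under successive reductions. Deleting one edge costs at most 1. To *clear* a vertex is to delete all its edges.

**Lemma 6.**

- **(a)** *Clearing a vertex $x$ with $d$ full neighbors costs at most $\lfloor d/2\rfloor$.*
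- **(b)** *(Vizing's adjacency lemma.) Deleting an edge $xw$ costs $0$ if $x$ has at most $\operatorname{def}_G(w)$ full neighbors other than $w$.*

*Proof.* (a) Given $H_0$, let $J$ be $H_0$ together with all edges of $G$ at $x$. Let $d_0\le d$ be the number of full neighbors of $x$ in $J$. Choose a minimal set $Y\subseteq N_G(x)$ such that $H=J-\{xy:y\in Y\}$ is colorable. If $Y\neq\emptyset$, then $Y\subseteq\Lambda$ in $H$, and the definition of slack gives
$$0\le s=d_0-2|Y|-\sum_{w\in\Lambda-x}\eta(w).\tag{2}$$
Here $\eta(w)=\max\{\operatorname{def}_J(w)-1,0\}$ for $w\in N_G(x)$, and $\eta(w)=\operatorname{def}_J(w)$ otherwise. Thus $2|Y|\le d$.

(b) If $H_0+xw$ is not colorable, then $x$ and $w$ are linked in $H_0$ and $\ell(w)\ge\operatorname{def}_G(w)+1$. This makes the slack negative. ∎

For a vertex $x$, let $Z(x)$ be the set of vertices reachable in $G[N(x)]$ from the full neighbors of $x$. Let $O(x)$ be the set of vertices outside $N[x]$ that have a neighbor in $Z(x)$.

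**Lemma 7.** *Suppose $x$ has exactly $2q\ge4$ full neighbors, and clearing $x$ does not cost at most $q-1$.*

- **(a)** *For each full neighbor $y$ of $x$, we can choose $J,Y,H$ as above with $|Y|=q$ and $y\in Y$. All full neighbors of $x$ in $G$ are full in $J$. Every $w\in\Lambda-x$ lies in $N_G(x)$ and has $\operatorname{def}_J(w)=\operatorname{def}_G(w)\le1$. Every $G$-neighbor of such a $w$ is full in $H$ or lies in $\Lambda$.*
- **(b)** *In $G$, every vertex of $Z(x)$ has deficiency at most $1$, and every vertex of $O(x)$ is full.*

*Proof.* (a) Choose $H_0$ for which at least $q$ edges at $x$ must be omitted. By Lemma 6(a), the graph $J-xy$ becomes colorable after omitting at most $q-1$ further edges at $x$. This gives a minimal $Y$ of size $q$ containing $y$.

Now (2) forces $d_0=2q$, $s=0$, and $\eta=0$ on $\Lambda-x$. This proves all assertions except the last. That one follows from Corollary 5(a), because $w$ retains all its $G$-edges in $J$.

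(b) A vertex violating (b) is the end of a path that starts at a full neighbor $y$ of $x$, avoids $x$, and has no other full vertex. By (a), the whole path lies in $\Lambda$. Its last vertex then contradicts (a). ∎

## 4. Graphs without clusters

For $S\subseteq V(G)$, put $\partial(S)=\Delta|S|-2|E(G[S])|$. This is the total deficiency of $S$ plus the number of edges leaving $S$. It is even when $|S|=\Delta+1$.

Call $S$ a *cluster* in either of the following cases:

- $\Delta$ is even, $|S|=\Delta+1$, $\partial(S)\le\Delta-2$, and $G[S]$ has minimum degree at least $\Delta-2$;
- $\Delta$ is odd, $|S|=\Delta+2$, $\partial(S)\le\Delta-4$, and $G[S]$ has minimum degree at least $\Delta-1$.

A cluster of a subgraph of $G$ is also a cluster of $G$.

**Theorem 8.** *Suppose $G$ has no cluster and, if $\Delta=5$, no $5$-regular component. If $G$ has $f$ full vertices, then $r(G)\le\frac{m}{2m+3}f$.*

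A reduction *destroys* a full vertex if it makes that vertex non-full.

### 4.1 An even number of full neighbors

**Lemma 9.** *Suppose $G$ has no cluster, and a full vertex $x$ has exactly $2q\ge4$ full neighbors. Then, for some $t\le q$, there is a reduction of cost at most $t$ that destroys at least $2t+3$ vertices.*

*Proof.* Suppose not, and let $X$ be the set of full neighbors of $x$. Clearing $x$ destroys $2q+1$ vertices, so it does not cost at most $q-1$, and Lemma 7 applies.

Suppose some $u\in O(x)$ has a full neighbor $u'\notin X$. Delete $uu'$ and clear $x$. By Lemma 7(b) in $G-uu'$, this costs at most $1+(q-1)$. It destroys $2q+3$ vertices, a contradiction.

So, after clearing $x$ at cost at most $q$, we can clear all of $O(x)$ at no cost. It follows that $|O(x)|\le1$.

If $O(x)=\emptyset$, the $\Delta$ neighbors of a vertex of $X$ all lie in $Z(x)\cup\{x\}$. Hence $Z(x)=N(x)$, and $N[x]$ is a component with $\partial(N[x])=\Delta-2q$. Then $\Delta$ is even and $N[x]$ is a cluster.

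Therefore $O(x)=\{u\}$ for some full vertex $u$. Each vertex of $X$ has exactly one non-neighbor in $N[x]\cup\{u\}$.

Suppose some $y\in X$ is not adjacent to $u$, so that $N[y]=N[x]$. Any three vertices of $X$ span an edge, so $G[X-y]$ has a matching of size $q-1$. Delete this matching, and let $y'$ be the vertex of $X-y$ that it leaves uncovered. Let $w\in Z(x)$ be a neighbor of $u$, and clear $u$ at no cost.

- If $w=y'$, clear $x$ at no cost.
- Otherwise $w$ now has deficiency at least 2. Delete $xw$ and then clear $y$, both at no cost by Lemma 6.

Either way we destroy $2q+2$ vertices at cost at most $q-1$, a contradiction.

Thus $X$ is also the set of full neighbors of $u$. The same arguments apply to $u$ and give $O(u)=\{x\}$. Both $Z(x)$ and $Z(u)$ therefore equal the union $Z$ of the components of $G-x-u$ that meet $X$. Put $S=Z\cup\{x,u\}$. Since vertices of $X$ are full, there are two possibilities.

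- $|Z|=\Delta-1$. Then two edges leave $S$, and $\partial(S)=\Delta+1-2q$ is even. So $\Delta$ is odd.
- $|Z|=\Delta$. Then $S$ is a component with minimum degree at least $\Delta-1$ and $\partial(S)=\Delta-2q$. It is not a cluster, so $\Delta$ is even.

In both cases $|S|$ is even. Take $y\in X$, and a coloring of the graph $H$ from Lemma 7(a). Every vertex of $N_G[y]$ is full in $H$ or lies in $\Lambda$. The vertices $x$ and $y$ together miss at least three colors.

In the first case $S=N_G[y]$. Each of these colors is missing exactly once in $S$, and one of them appears on no edge leaving $S$. This contradicts (1).

In the second case $S=N_G[y]\cup\{z\}$ for some $z\in Z$. All vertices of $N_G[y]$ retain their $G$-edges in $J$. Hence either $z\in\Lambda$, or $\operatorname{def}_H(z)=\operatorname{def}_G(z)\le1$. Again some color is missing exactly once in $S$, contradicting (1). ∎

### 4.2 Regular graphs of odd degree

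**Lemma 10.** *Let $\Delta$ be odd, and let $G\ne K_{\Delta+1}$ be connected and $\Delta$-regular. Then one of the following holds:*

- *a reduction of cost at most $m$ destroys at least $2m+3$ vertices;*
- *$|V(G)|\ge2\Delta+2$, and a reduction of cost at most $m+1$ destroys $2m+6$ vertices.*

*Proof.* Fix a vertex $x$ and put $X=N(x)$. If another vertex $u$ has $N(u)=X$, clear $x$ and then $u$ to obtain the first outcome. Otherwise we choose paths $y_iu_iu_i'$ for $i=1,2$, with distinct $y_1,y_2\in X$ and with $u_i,u_i'\notin N[x]$, as follows.

If a vertex outside $N[x]$ has two neighbors in $X$, use it as $u_1=u_2$, and take $u_1'=u_2'$.

Otherwise $G-N[x]$ has minimum degree at least $\Delta-1$. Since $|V(G)|$ is even, $|V(G)|\ge2\Delta+2$. Two nonadjacent vertices $y_1,y_2\in X$ both have neighbors outside $N[x]$, and we can choose $u_1,u_1',u_2,u_2'$ all distinct.

Let $D=\{u_1u_1',u_2u_2'\}$. It suffices to show that deleting $D$ and clearing $x$ costs at most $|D|+m-1$.

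Let $H_0$ be a colorable spanning subgraph of the resulting graph. If an edge of $D$ can be added to $H_0$, Lemma 6(a) finishes the proof. So assume that $u_i$ and $u_i'$ are linked in $H_0$ for $i=1,2$. Let $J$ be $H_0$ together with all edges at $x$. We must show that at most $m-1$ of these edges need be omitted.

If at most $\Delta-2$ vertices of $X$ are full in $J$, this follows from Lemma 6(a). If exactly $\Delta-1$ are, then some $y_i$ is full in $J$ and has the non-full neighbor $u_i$, so it follows from Lemma 7(b) applied to $J$. We may thus assume that every vertex of $X$ has deficiency 1 in $H_0$. In particular, $y_iu_i\in E(H_0)$.

Call a color *odd* if it is missing at an odd number of vertices of $X$. The number of odd colors is odd.

*Claim. Some coloring of $H_0$ has at least three odd colors.*

Suppose every coloring has a unique odd color. In the current coloring, write $\omega$ for this color, $\beta_i$ for the color missing at $y_i$, and $\gamma_i$ for the color of $y_iu_i$. The following three facts hold in every coloring.

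**(i)** *A chain in two colors other than $\omega$ cannot have exactly one end in $X$.* Swapping it would give three odd colors. Consequently, if $\beta_i\ne\omega$, a swap at $y_i$ can change $\beta_i$ to any color other than $\omega$, without changing $\omega$ or the missing colors outside $X$.

**(ii)** *$\omega\in\{\beta_i,\gamma_i\}$ for $i=1,2$.* Suppose not. Put $w=u_i$ if $u_i$ misses a color other than $\omega$, and $w=u_i'$ otherwise. Then $w$ misses some $\alpha\ne\omega$. If $w$ does not miss $\beta_i$, swap the $(\alpha,\beta_i)$-chain at $w$. By (i) it has no end in $X$, so it avoids $y_i$. If $w=u_i'$, then also swap the $(\omega,\beta_i)$-chain joining $u_i$ and $u_i'$. Now $y_iu_i$ is an entire $(\beta_i,\gamma_i)$-chain, contradicting (i).

**(iii)** *The colors $\beta_1,\beta_2$ are not both $\omega$.* Otherwise choose $\delta\notin\{\omega,\gamma_1,\gamma_2\}$ and swap the $(\omega,\delta)$-chain at $y_1$. If both its ends are in $X$, then (ii) fails for $i=1$. If not, the odd color becomes $\delta$, and (ii) fails for $i=2$.

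By (ii) and (iii), we may assume $\gamma_2=\omega$. Using (i), make $y_2$ miss a color $\alpha$ that is missing at $u_2$. Recoloring $y_2u_2$ with $\alpha$ interchanges $\beta_2$ and $\gamma_2$ and changes the odd color to $\alpha$. It does not affect $\beta_1$ or $\gamma_1$. So (ii) gives $\{\beta_1,\gamma_1\}=\{\beta_2,\gamma_2\}$. Either before or after this recoloring we therefore have $\beta_1=\beta_2$ and $\gamma_1=\gamma_2=\omega$.

Start from that coloring, and call its odd color $\gamma$. Choose $\alpha_i$ missing at $u_i$, so that $\alpha_i\ne\gamma$, and choose $\beta\notin\{\gamma,\alpha_1,\alpha_2\}$. By swapping chains at $y_1$ and $y_2$, only once if they coincide, arrange that $\beta_1=\beta_2=\beta$.

An odd number of vertices of $X$ miss $\beta$ or $\gamma$, so some $(\beta,\gamma)$-chain has exactly one end in $X$. Swap it. The odd color becomes $\beta$, so by (iii) that end is $y_1$ or $y_2$; say it is $y_2$. Now
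$$\beta_1=\gamma_2=\beta,\qquad \gamma_1=\beta_2=\gamma,$$
and each $u_i$ still misses $\alpha_i$.

Swap the $(\gamma,\alpha_1)$-chain at $y_2$. By (i) it does not end at $u_1$, so it avoids $y_1u_1$. Use (i) to change $\beta_2$ to $\alpha_2$, and recolor $y_2u_2$ with $\alpha_2$. The odd color is now $\alpha_2\notin\{\beta_1,\gamma_1\}$. This contradicts (ii) and proves the claim.

Take a coloring as in the claim. If a color $\alpha$ is missing at three or more vertices of $X$, then some color $\delta$ is missing at none. Swap the $(\alpha,\delta)$-chain at one of those vertices. This increases the number of distinct colors missing in $X$, and does not decrease the number of odd colors.

Eventually each color is missing at most twice in $X$, and at least three colors are missing exactly once. So at least $(\Delta+3)/2=m+2$ distinct colors are missing in $X$. We can color $m+2$ edges at $x$ and omit the other $m-1$. ∎

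### 4.3 Proof of Theorem 8

Call a reduction *good* if it costs at most $t$ and destroys $k$ vertices, where $(2m+3)t\le mk$. This holds if $t=0$, and also if $t\le m$ and $k\ge2t+3$. The hypotheses of the theorem pass to subgraphs. By induction it suffices to find a good reduction whenever $G$ has an edge. Suppose there is none.

By Lemma 6(a), every non-isolated vertex has at least two full neighbors. The *core* is the subgraph induced by the full vertices. Let $C$ be a component of the core, and let $x$ be a vertex of minimum degree $d$ in $C$.

Lemma 9 excludes even $d\ge4$. If $d=3$, or if $d=2$ and $m\ge3$, clearing $x$ is good. If $d=\Delta$ is odd, then $C$ is a regular component of $G$, and $m\ge3$. Either $C=K_{\Delta+1}$, which is colorable, or Lemma 10 gives a good reduction, since $(2m+3)(m+1)\le m(2m+6)$.

So either $d=m=2$, or $d=2q+1$ with $2\le q\le m-1$.

If $C$ is not complete, some full neighbor $y$ of $x$ has a full neighbor $u\notin N[x]$. Delete $yu$. If $d=2$, clear $x$; this destroys four vertices at total cost at most 1. If $d=2q+1$, apply Lemma 9 to $x$; this destroys at least $2t+5$ vertices at total cost at most $t+1\le m$. Both reductions are good. Hence every core component is complete.

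**The case $m=2$.** All core components are triangles, and destroying four vertices at cost 1 is good. By Lemma 6(b), an edge from a triangle to a vertex of deficiency at least 2 can be deleted at no cost. So every non-isolated vertex outside the core has deficiency 1.

Suppose such a vertex $z$ is adjacent to two core triangles $C,C'$. Clear a neighbor of $z$ in $C'$, and then delete an edge from $z$ to $C$. This is good.

Suppose next that adjacent non-full vertices $z,z'$ are attached to different core triangles $C,C'$. Clear a vertex of $C'$, clear $z'$, and delete an edge from $z$ to $C$. This is also good.

So some component of $G$ consists of a core triangle and $k$ vertices of degree $\Delta-1$, each with at least two neighbors in the triangle. For $\Delta=5$, its degree sum $15+4k$ is odd, which is impossible. For $\Delta=4$, six edges leave the triangle and $k$ is even, so $k=2$. The component is then $K_5$ minus an edge, which is a cluster.

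**The case $m\ge3$.** Each core component $C$ is a clique of order $2q+2$, where $q\le m-1$ may depend on $C$. Since clearing one of its vertices is not good, $3q>2m$. In particular, $q\ge3$ and $|C|>\Delta/2$.

The three cases below share the following setup. Let $D$ be empty or consist of one edge of another core component. Deleting $D$ and clearing all of $C$ would be good if it cost at most $q-1+|D|$. So the resulting graph has a colorable spanning subgraph $H_0$ with the following property. If $J$ is $H_0$ together with all edges of $G$ meeting $C$, then $J$ cannot be made colorable by deleting fewer than $q$ of these edges.

For any $x\in C$ and any $q$-element set $Y\subseteq C-x$, the graph
$$H=J-\{xy:y\in Y\}$$
is colorable. Indeed, in $H$ the vertex $x$ has deficiency $q$, and each of its neighbors in $C$ has at most $q$ full neighbors. By Lemma 6(b), the remaining edges from $x$ to $C$ can be deleted at no cost. All of $C$ can then be cleared at no cost, which leaves $H_0$.

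By the choice of $H_0$, we have $Y\subseteq\Lambda$ in $H$. Since $x$ has $q+1$ full neighbors in $H$,
$$s=1-\sum_{w\in\Lambda\setminus C}\ell(w).\tag{3}$$

*Case 1: for some $C$, a vertex $z\notin C$ has at least two neighbors and a non-neighbor in $C$.*

Let $x\in C$ be a non-neighbor of $z$, and let $K$ be the vertex set of the component of $G-x$ containing $C-x$. If $K\setminus C$ contains a full vertex, let $u$ be one nearest to $C-x$ in $G-x$, and let $D$ consist of a core edge at $u$. Otherwise let $D=\emptyset$.

For any $y\in C-x$, we can choose $Y$ to contain $y$ and two neighbors of $z$. Corollary 5(b) gives $z\in\Lambda$. By (3), $s=0$, and every vertex of $\Lambda\setminus C$ lies in $N_G(x)\cup\{z\}$ and has deficiency 1 in $H$. If such a vertex is non-full in $G$, it retains all its edges in $H$.

So Corollary 5(a) propagates membership of $\Lambda$ along any path of $G-x$ from $y$ whose later vertices are non-full in $G$. If $u$ exists, a suitable choice of $y$ gives $u\in\Lambda$, because $u$ is non-full in $H$. This is impossible, since $u\notin N_G(x)\cup\{z\}$.

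Hence every vertex of $K\setminus C$ lies in $N_G(x)\cup\{z\}$ and has deficiency 1 in both $G$ and $H$. The set $S=K\cup\{x\}$ has $\Delta+1$ or $\Delta+2$ vertices, and $x$ has $|S|-2$ neighbors in it. Thus $G[S]$ has minimum degree at least $\Delta-1$, and $\partial(S)=\Delta-2q$.

If $|S|=\Delta+1$, then $\Delta$ is even and $S$ is a cluster. If $|S|=\Delta+2$, no edge leaves $S$, and $y$ has only one non-neighbor in $S$. So at most one vertex of $S\setminus\Lambda$ is non-full in $H$, and it misses only one color. Some color missing at $x$ is therefore missing exactly once in $S$. By (1), $|S|$ is odd, and again $S$ is a cluster.

*Case 2: Case 1 does not occur, and for some $C$, a vertex outside $C$ has exactly one neighbor in $C$.*

All vertices of $C$ have the same degree. So each has an outside neighbor adjacent to no other vertex of $C$. Choose $x$ and $Y$, three vertices $y_1,y_2,y_3\in Y$, and such a neighbor $u_i$ of each $y_i$. The vertex $u_3$ has a full neighbor $w\notin C$. Let $D$ consist of a core edge at $w$.

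If $u_1\in\Lambda$, then $s=0$, and Corollary 5(a) gives $u_2\in\Lambda$. This contradicts (3). So $u_1\notin\Lambda$, which means that $H^+=H+xu_1$ is colorable.

In $H^+$, the class of $x$ still contains $Y$. It also contains $u_2$ and $u_3$, by Corollary 5(c) applied to $H$. The vertex $x$ has at most $q+2$ full neighbors in $H^+$. It follows that the slack in $H^+$ is zero, that $u_3$ has deficiency 1, and that only the vertices of $Y\cup\{u_2,u_3\}$ contribute positively to $\sum\ell$.

In particular, $u_3w\in E(H^+)$. Since $\operatorname{def}_{H^+}(x)=q-1\ge2$, Corollary 5(a) puts $w$ in the class of $x$. But $w$ is not adjacent to $x$, so $\ell(w)\ge1$, a contradiction.

*Case 3: for every $C$, each outside vertex with a neighbor in $C$ is adjacent to all of $C$.*

Choose any $C,x,Y$, and put $D=\emptyset$ and $S=N_G[x]$. No vertex is adjacent to two core components, because each has more than $\Delta/2$ vertices. So every edge leaving $S$ joins a vertex of $S\setminus C$ to a non-full vertex.

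Corollary 5(b) gives $S\setminus C\subseteq\Lambda$. In any coloring of $H$, let $A$ be the set of colors missing in $S$. Each of them is missing exactly once in $S$, and
$$|A|\ge2q+|S\setminus C|=\Delta-1.$$

If an edge from $S$ to $u\notin S$ has a color in $A$, then $u$ misses no color of $A$. This is immediate if $u\in\Lambda$, and follows from Lemma 4 otherwise. In this situation $|A|=\Delta-1$, and $u$ misses the unique color $\omega\notin A$.

Suppose two such edges have different outer ends $u,u'$. Choose a color $\delta$ missing at $x$ and different from the colors of both edges. One of $u,u'$ is not on the $(\omega,\delta)$-chain at $x$. Swapping its own chain makes it miss $\delta\in A$, without changing $A$ or the color of its edge. This contradicts the preceding paragraph.

So the edges leaving $S$ with colors in $A$ share an end and have distinct colors. There are at most $|S\setminus C|<|A|$ of them. By (1), $|S|$ is odd and there are no such edges.

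Thus $\Delta$ is even. If $|A|=\Delta$, no edge of $H$ leaves $S$, and the vertices of $S\setminus C$ have deficiency at most 2 in $H$. If $|A|=\Delta-1$, each has deficiency 1 and at most one edge leaving $S$. Either way $G[S]$ has minimum degree at least $\Delta-2$. Since $3q>\Delta$,
$$\partial(S)\le2|S\setminus C|=2(\Delta-2q-1)\le\Delta-2.$$
So $S$ is a cluster. This final contradiction proves Theorem 8. ∎

## 5. Proof of the bound in Theorem 1

**Lemma 11.** *Distinct clusters are disjoint.*

*Proof.* Suppose distinct clusters $S,S'$ meet. If $\Delta$ is odd, the minimum degree condition forces them to share an edge. So for either parity, $S\setminus S'$ and $S'\setminus S$ have the same size $k$, with $1\le k\le\Delta$. Every $k$-element set $T$ satisfies $\partial(T)\ge k(\Delta+1-k)\ge\Delta$. Counting deficiencies and leaving edges now gives the contradiction
$$2\Delta\le\partial(S\setminus S')+\partial(S'\setminus S)\le\partial(S)+\partial(S')\le2\Delta-4.\qquad∎$$

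Let $U(G)$ be the set of vertices that are full or lie in a cluster. Put
$$\kappa=\frac{2\big((m+1)\Delta+m\big)}{m}.$$
Under the hypotheses of Theorem 1, we prove by induction on $|E(G)|$ that
$$\kappa\, r(G)\le\sum_{v\in U(G)}d_G(v).\tag{4}$$
The right side is at most $2|E(G)|$, so (4) implies the required bound.

**Graphs without clusters.** We treat each component separately. Since $m\kappa\le(2m+3)\Delta$, Theorem 8 gives (4), except for a $5$-regular component when $\Delta=5$.

For such a component of order $n$, we need $17r\le5n$. The graph $K_6$ is colorable. Otherwise apply Lemma 10 and then Theorem 8. This gives either $r\le2n/7$, which suffices, or $n\ge12$ and
$$r\le3+\tfrac27(n-10)=\tfrac{2n+1}{7}.$$
The latter suffices for $n\ge17$. For $n=12,14,16$, integrality gives $r\le3,4,4$ respectively, which also suffices.

**Graphs with a cluster $S$.** The set $U$ can only shrink when edges are deleted. It therefore suffices to find a reduction of cost at most $t$ that removes from $U$ vertices of total $G$-degree at least $\kappa t$.

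Call a vertex of $S$ *inner* if it has $\Delta$ neighbors in $S$. There are at least $|S|-\partial(S)$ inner vertices, so at least three for even $\Delta$ and at least six for odd $\Delta$. If we clear a vertex of $S$ and make all of $S$ non-full, then by Lemma 11 all of $S$ leaves $U$. Write $W=\sum_{v\in S}d_G(v)$.

*Odd $\Delta$.* Here $m\kappa=\Delta^2+2\Delta-1$ and $\kappa>2\Delta$. An inner vertex $x$ has a unique non-neighbor $u$ in $S$. Clear $x$. Then clear an inner vertex adjacent to $u$, which exists because $u$ has at most two non-neighbors in $S$. The second step costs nothing, and all of $S$ leaves $U$.

If $S$ has at most one non-full vertex, then $W\ge m\kappa$ and the cost is at most $m$. Otherwise choose $x$ adjacent to two non-full vertices of $S$. This is possible because the two have at most four non-neighbors in $S$ altogether. The cost is then at most $m-1$, while $W\ge\Delta^2+\Delta+4>(m-1)\kappa$.

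*Even $\Delta$.* Here
$$m\kappa=\Delta^2+3\Delta,\qquad(m-1)\kappa=\Delta^2+\Delta-6,\qquad(m-2)\kappa=\Delta^2-\Delta-12.$$
Let $x$ be an inner vertex, so that $S=N[x]$. Clearing $x$ removes $S$ from $U$. If $S$ has one or two non-full vertices, the cost is at most $m-1$ and $W\ge\Delta^2+\Delta-4$. If it has at least three, the cost is at most $m-2$ and $W\ge\Delta^2+2$. Both suffice.

We may therefore assume that all vertices of all clusters are full. Then $W=\Delta^2+\Delta$. The set $O=O(x)$ consists of all outside neighbors of $S$. It is nonempty, because $G$ has no component $K_{\Delta+1}$. One of the following cases applies.

**(A) Some vertex of $O$ is non-full.** By Lemma 7(b), clearing $x$ costs at most $m-1$, which suffices.

**(B) $|O|=1$.** Again clearing $x$ costs at most $m-1$. Otherwise take $H$ from Lemma 7(a). Each color is missing exactly once in $S$, and $H$ contains all edges leaving $S$. By (1), each color appears on an even number of these edges. This is impossible, since such edges exist and share an end.

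**(C) Some $u\in O$ lies in a cluster $S'$.** Let $y\in S$ be adjacent to $u$, and let $a,b,c$ be distinct inner vertices of $S'$. Delete $ua$. Clear $x$, at cost at most $m-1$ by Lemma 7(b). Then clear $y$, which now has at most one full neighbor, at no cost.

Now $u$ has deficiency at least 2, and $b$ has at most $\Delta-2$ full neighbors. One of them is $c$, which is adjacent to $u$. If $m\ge3$, clearing $b$ costs at most $m-2$, by Lemma 6(a) or Lemma 7(b). If $m=2$, delete $bu$ and clear $c$, both at no cost.

The total cost is at most $2(m-1)$, and both $S$ and $S'$ leave $U$. This suffices.

**(D) $|O|\ge2$, and all vertices of $O$ are full and lie in no cluster.** It suffices to clear $x$ and destroy two vertices of $O$ at total cost at most $m$, because $W+2\Delta=m\kappa$.

If each vertex of $S$ has at most one neighbor in $O$, clear $x$ and then clear the rest of $S$ at no cost.

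Otherwise some $y\in S$ has exactly two neighbors in $O$. Clear $x$ and then $y$. When restoring the edges at $y$ other than $xy$, we omit at most one. If we omit none, restoring $x$ costs at most $m$. If we omit one, then $y$ is not full when the edges at $x$ are put back, so restoring $x$ costs at most $m-1$.

This proves (4). ∎

## 6. The algorithm

Each cluster consists of a closed neighborhood and at most one further vertex, so all clusters can be listed in polynomial time. In each case above, the reduction is selected by inspecting adjacencies, degrees, components and clusters. Apply reductions until no edges remain, and then undo them in reverse order. There are at most $|E(G)|$ reductions. It remains to perform each extension efficiently.

The extension arguments refer to the class $\Lambda$, but we need not compute it. Given a colored graph $H$ and a vertex $x$, start with $\Lambda$ equal to the set of all non-full vertices. Whenever we meet a coloring in which $x$ and some $v\in\Lambda-x$ miss a common color, we store that coloring, remove $v$ from $\Lambda$, and restart the argument.

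The proofs use only two properties of $\Lambda$.

1. Every non-full vertex outside $\Lambda$ misses a common color with $x$ in some coloring. We have stored such a coloring.
2. In each coloring constructed, if $x$ misses $\delta$ and $v\in\Lambda-x$ misses $\alpha$, then $\alpha\ne\delta$ and an $(\alpha,\delta)$-chain joins $x$ and $v$. This also implies that the vertices of $\Lambda$ miss disjoint sets of colors.

The second property can be checked in polynomial time. If it fails, at most one swap gives a coloring that removes $v$ from $\Lambda$.

Each argument constructs polynomially many colorings, by swaps and by recoloring along paths in the color digraph. If too many edges are omitted and $Y\subseteq\Lambda$, the argument reaches a contradiction unless one of these checks fails. So after at most $|V(G)|$ restarts, some $y\in Y$ is removed from $\Lambda$. The stored coloring then lets us add $xy$.

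Case 1 of Section 4.3 uses at most $\Delta$ choices of $Y$, and Case 2 uses the extra graph $H^+$. We keep a separate set $\Lambda$ for each of these graphs, so the total number of restarts remains polynomial.

The claim in Lemma 10 also consists of explicit swaps. Following them produces either three odd colors or a common missing color at some $u_i,u_i'$. Both outcomes give the required extension. This completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** A largest subgraph of maximum degree at most $k$ can be found in polynomial time, and it has at least as many edges as an optimal solution [5]. For odd $k$, apply Theorem 1 to this subgraph.

For even $k$, we use the approximation framework of [6, Section 4] with exceptional family $\{K_{k+1}\}$. This graph is $k$-regular and 2-edge-connected. One can color $k^2/2$ of its edges in polynomial time, even after deleting any one edge, and no graph on $k+1$ vertices allows more. So the hypotheses of that framework hold.

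The framework turns a polynomial-time algorithm that colors a fraction $\alpha$ of the edges of every other connected graph of maximum degree at most $k$ into an approximation algorithm with ratio
$$\min\left\{\alpha,\ \frac{k^2/2+1}{\binom{k+1}{2}+1}\right\}.$$
By Theorem 1 we may take $\alpha=\frac{k+2}{k+3}$, and the minimum equals $\frac{k^2+2}{k^2+k+2}$. ∎
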